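\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{defn}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{ex}{Example}
\newtheorem{remark}{Remark}
\newcommand{\g}{\mathfrak g}
\newcommand{\R}{{\bf R}}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\spn}{span}

\title{\bf Exact and simultaneous correspondences for hierarchies of equations of pseudo-spherical type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Generic solutions of two hierarchies of pseudo-spherical type are known to be related by a local change of variables together with a rotation of the moving frame, for one value of the spectral parameter at a time. It is shown that, for irreducible hierarchies, the rotation can be removed and a single change of variables can serve any $k$ values of the parameter. This takes $3k$ independent variables, and that number is optimal: with fewer, the correspondence problem is rigid. For the KdV hierarchy, the exceptional solutions are exactly the algebro-geometric ones of genus less than $2k$.
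\end{abstract}

\section{Introduction}

A differential equation describes pseudo-spherical surfaces, in the sense of Chern and Tenenblat \cite{CT}, when its solutions carry three one--forms obeying the structure equations of a surface of curvature $-1$. As Sasaki \cite{Sa} noticed, many soliton equations are of this kind. All such surfaces are locally isometric, and Kamran and Tenenblat \cite{KT} turned this fact into a transformation between generic solutions of different equations; see also \cite{R1}.

Reyes \cite{R2} extended the theory to hierarchies $u_{t_i}=F_i$, where $t_1=x$. Suppose that solutions of two hierarchies are given, and that the associated one--forms of each satisfy $\Theta_1\wedge\Theta_2\ne0$ on the $(t_1,t_2)$--plane. His correspondence theorem \cite[Theorem 5]{R2} provides, for each number $N\ge2$ of independent variables, a local diffeomorphism $\Upsilon$ and a function $\mu$, compatible as $N$ grows, such that
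\begin{equation}\label{old}
\begin{gathered}
\Upsilon^*\wh\Theta_1=\Theta_1\cos\mu+\Theta_2\sin\mu\,,\qquad
\Upsilon^*\wh\Theta_2=-\Theta_1\sin\mu+\Theta_2\cos\mu\,,\\
\Upsilon^*\wh\Theta_3=\Theta_3+d\mu\,.
\end{gathered}
\end{equation}
The recent account \cite[Section 2.2]{DR} still refers to \cite{KT,R2} for this subject, and no stronger statement appears to be available.

Now, the maps $\Upsilon$ and $\mu$ are built for one value of the spectral parameter. Moreover, the construction leaves $t_3,t_4,\dots$ fixed, so it makes no use of the higher flows. Can these flows be used to eliminate $\mu$? Can they produce one map $\Upsilon$ that works for several spectral values? Both questions are answered here. Fix $k$ spectral values for each hierarchy, subject to an algebraic irreducibility condition which is also shown to be necessary.

\begin{itemize}
\item[(a)] If $N\ge3k$, any two solutions which really depend on the first $3k$ variables are related, near any two points of open dense sets, by a diffeomorphism satisfying $\Upsilon^*\wh\Theta_\alpha=\Theta_\alpha$ for $\alpha=1,2,3$ and for all $k$ values at once (Theorem \ref{main} and Corollary \ref{pss}).
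\item[(b)] If $N<3k$, this fails. A germ of a solution then has at most countably many generic partners, up to translation. Two generic KdV solutions are matched at the same $k$ values only if one is a translate of the other (Theorem \ref{rigid}).
\item[(c)] For the KdV hierarchy, the solutions that must be excluded from (a) are precisely the algebro-geometric ones of genus less than $2k$ (Theorem \ref{kdv}).
\end{itemize}

The last step in (a) is Cartan's classical lemma on maps into a Lie group \cite{Gr}. The main work is to prove that it applies, that is, that the first $3k$ Lax matrices are linearly independent along the given solution. The tools are the characteristic element of a zero curvature representation, due to Marvan \cite{M1}, and the cyclic bases of Sakovich \cite{S1,S2}. The argument works for any Lie algebra.

Irreducible hierarchies are defined in Section 2, and the independence theorem is proven in Section 3. Section 4 contains the correspondence and rigidity theorems, and ends with the KdV hierarchy.

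\section{Irreducible hierarchies of pseudo-spherical type}

The independent variables are $t_1=x,t_2,t_3,\dots$. In the notation of \cite{R2}, $t_2=t$, $t_{i+2}=\tau_i$ and $N=n+2$. Write $u_r=\partial^ru/\partial x^r$. A \emph{differential function} is a smooth function of finitely many $u_r$, with $u=u_0$ in an open interval and the other arguments real. Explicit dependence on the $t_i$ is treated separately, in Proposition \ref{explicit}. Given differential functions $F_1=u_1,F_2,F_3,\dots$, set
\[
D_x=\sum_r u_{r+1}\frac{\partial}{\partial u_r}\,,\qquad
D_i=\sum_r (D_x^rF_i)\frac{\partial}{\partial u_r}\,.
\]

\begin{defn}
Let $\g$ be a real matrix Lie algebra of dimension $d\ge1$. A $\g$--valued hierarchy consists of equations $u_{t_i}=F_i$ and $\g$--valued differential functions $T_i$, $i\ge1$, such that $T_1=X(u)$ depends only on $u$ and
\begin{equation}\label{zc}
D_iT_j-D_jT_i=[T_i,T_j]\qquad\text{for all } i,j\,.
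\end{equation}
The hierarchy is irreducible if, for every open interval $I$, the matrices $X(u)$, $u\in I$, generate $\g$ as a Lie algebra.
\end{defn}

A \emph{solution in $N$ variables} is a smooth function on an open set $V\subset\R^N$ which satisfies the first $N$ equations. It determines the one--form $\Omega=\sum_{i\le N}T_i\,dt_i$ on $V$, and (\ref{zc}) gives $d\Omega=\Omega\wedge\Omega$. As in \cite{R2}, a \emph{solution of the hierarchy} is a sequence of solutions $u^{[N]}$ on open sets $V^{[N]}\subset\R^N$, each of which is a restriction of the next one to $t_{N+1}=0$.

For $\g=sl(2,\R)$ one writes
\begin{equation}\label{theta}
\Omega=\frac12\begin{pmatrix}\Theta_2&\Theta_1-\Theta_3\\ \Theta_1+\Theta_3&-\Theta_2\end{pmatrix}.
\end{equation}
Then $d\Omega=\Omega\wedge\Omega$ is the system of pseudo-spherical structure equations
\[
d\Theta_1=\Theta_3\wedge\Theta_2\,,\qquad d\Theta_2=\Theta_1\wedge\Theta_3\,,\qquad d\Theta_3=\Theta_1\wedge\Theta_2\,.
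\]
The absence of derivatives of $u$ in $T_1$ is automatic for hierarchies of strictly pseudo-spherical type \cite[Proposition 5]{R2}.

Suppose that a hierarchy has $k$ systems of associated one--forms $\Theta^{(j)}_\alpha$, for instance one for each of $k$ spectral values. Together they define one form $\Omega$ with values in $sl(2,\R)^k$. In this case $d=3k$ and $X=(X_1,\dots,X_k)$. Irreducibility is then decided by a version of Goursat's lemma:

\begin{prop}\label{goursat}
An $sl(2,\R)^k$--valued hierarchy is irreducible if and only if, on every interval, the values of each $X_j$ generate $sl(2,\R)$, and no two of the functions $X_j$ are conjugate by a constant matrix in $GL(2,\R)$.
\end{prop}

\begin{proof}
Necessity is clear. For sufficiency, let $\mathfrak a$ be the algebra generated by $X$ on an interval. By induction on $k$, it projects onto the sum of the first $k-1$ summands. It also projects onto the last summand, so its intersection with that summand is an ideal of $sl(2,\R)$. If this ideal is nonzero, then $\mathfrak a=\g$.

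Otherwise $\mathfrak a$ is the graph of a surjective homomorphism $sl(2,\R)^{k-1}\to sl(2,\R)$. The images of the summands are commuting ideals, so exactly one of them is nonzero. Thus $X_k$ is the image of some $X_j$, $j<k$, under an automorphism of $sl(2,\R)$. Every automorphism is a conjugation by an element of $GL(2,\R)$, and this case was excluded.
\end{proof}

\begin{ex}\label{ex1}
The KdV and mKdV hierarchies have, respectively,
\[
X_j=\begin{pmatrix}0&1\\ z_j-u&0\end{pmatrix}\qquad\text{and}\qquad
X_j=\begin{pmatrix}\eta_j&u\\ u&-\eta_j\end{pmatrix}.
\]
Assume that the real numbers $z_j$ are distinct, and that the $\eta_j$ are positive and distinct. Any two values of $X_j$ generate $sl(2,\R)$, and the functions $\det X_j$ are pairwise different. Both hierarchies are therefore irreducible for every $k$. By contrast, the linear hierarchy considered at the end of \cite{R2} is lower triangular. It is irreducible only when regarded as a hierarchy with values in that two--dimensional algebra.
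\end{ex}

The following condition on solutions makes no reference to the associated one--forms or to the spectral values.

\begin{defn}
A solution in $N$ variables is nondegenerate if no combination $\sum_{i\le N}c_iu_{t_i}$ with constant coefficients, not all zero, vanishes on a nonempty open set.
\end{defn}

For $N=2$ this excludes only the solutions which are travelling waves on some open set.

\begin{lemma}\label{wr}
If $u$ is nondegenerate, the Wronskian $\det(\partial_x^ru_{t_i})$, $0\le r<N$, $1\le i\le N$, is nonzero on an open dense set.
\end{lemma}

\begin{proof}
Otherwise, take the least $m\ge0$ such that the Wronskian of $u_{t_1},\dots,u_{t_{m+1}}$ vanishes on some open set. Shrink this set so that the Wronskian of the first $m$ functions has no zeros. There are smooth functions $c_i$ with
\[
\partial_x^ru_{t_{m+1}}=\sum_{i\le m}c_i\,\partial_x^ru_{t_i}\,,\qquad 0\le r\le m\,.
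\]
Differentiating those equations for which $r<m$ gives $\partial_xc_i=0$. Hence the vector field $\zeta=\partial_{t_{m+1}}-\sum c_i\partial_{t_i}$ commutes with $\partial_x$. It annihilates $u$, so it annihilates every $u_r$ and every $u_{t_j}=F_j$. Therefore
\[
0=\partial_{t_j}(\zeta u)=-\sum_{i\le m}(\partial_{t_j}c_i)\,u_{t_i}\,.
\]
The coefficients in this relation are independent of $x$, so they vanish, because the smaller Wronskian does not. Thus the $c_i$ are locally constant, which contradicts nondegeneracy.
\end{proof}

\section{Regular points of solutions}

Following \cite{M1,S1}, one introduces the characteristic element $C=X'(u)$ and the operator $\nabla=D_x-\ad X$. The equations (\ref{zc}) which involve $T_1$ read
\begin{equation}\label{char}
\nabla T_i=F_i\,C\,,\qquad i\ge1\,.
\end{equation}
Put $W_m=\spn(T_1,\dots,T_m)\subset\g$.

\begin{defn}
Consider a solution in $N$ variables. If $N\ge d$, a point is regular if $T_1,\dots,T_d$ is a basis of $\g$ there. If $N<d$, a point is transversal if $T_1,\dots,T_N,C$ are linearly independent there.
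\end{defn}

A standard observation about orders will be used repeatedly. Suppose that a vector--valued differential function $A$ satisfies an equation
\begin{equation}\label{order}
D_xA=R(u,A)
\end{equation}
on a product of intervals. Then $A$ is independent of all the $u_r$. Indeed, if $A$ depends only on $u_0,\dots,u_r$, differentiation of (\ref{order}) with respect to $u_{r+1}$ gives $\partial A/\partial u_r=0$.

Define $Y_1=X$, $Y_2=C$, and $Y_{m+1}=\nabla Y_m$ for $m\ge2$. For $m\ge1$, the function $Y_{m+1}$ depends only on $u_0,\dots,u_{m-1}$.

\begin{lemma}\label{cyclic}
If the hierarchy is irreducible and $m\le d$, then $Y_1,\dots,Y_m$ are linearly independent for an open dense set of values of their arguments.
\end{lemma}

\begin{proof}
The case $m=1$ is clear. If the induction step fails, there are an integer $m<d$ and a product of intervals on which $Y_1,\dots,Y_m$ are independent and $Y_{m+1}$ belongs to their span $Z$. Since $\nabla Y_1=u_1Y_2$, the field of subspaces $Z$ is invariant under $\nabla$.

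After shrinking the domain, choose a constant vector space decomposition $\g=\g_1\oplus\g_2$ such that $Z$ is the graph of a map $A:\g_1\to\g_2$. Invariance means that
\[
(D_xA)v-[X,v+Av]\in Z\qquad\text{for all } v\in\g_1\,.
\]
This is an equation of the form (\ref{order}). Thus $Z$ is a constant subspace. For all $u$ in an interval, it contains $X(u)$ and is stable under $\ad X(u)$. It then contains all iterated brackets of these matrices, so $Z=\g$. This contradicts $m<d$.
\end{proof}

\begin{lemma}\label{alt}
Let $u(x)$ be a smooth function on an interval along which $T_1,\dots,T_m$ are linearly independent.

{\rm(a)} If $C\in W_m$ at every point, then $W_m$ is invariant under $\nabla$.

{\rm(b)} If $C\notin W_m$ and $T_{m+1}=\sum_{i\le m}c_iT_i$ at every point, then the $c_i$ are constant and $F_{m+1}=\sum_{i\le m}c_iF_i$ on the interval.
\end{lemma}

\begin{proof}
Part (a) follows at once from (\ref{char}). For (b), apply $\nabla$ to the given relation:
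\[
\Big(F_{m+1}-\sum_{i\le m}c_iF_i\Big)\,C=\sum_{i\le m}c_{i,x}\,T_i\,.
\]
Since $T_1,\dots,T_m,C$ are independent, all the coefficients vanish.
\end{proof}

\begin{thm}\label{rank}
Let $u$ be a nondegenerate solution, in $N\le d$ variables, of an irreducible hierarchy. If $N=d$, its regular points form an open dense set. If $N<d$, its transversal points form an open dense set.
\end{thm}

\begin{proof}
Both sets are open. The Wronskian of Lemma \ref{wr} is the Jacobian of the map $t\mapsto(u_0,\dots,u_{N-1})$, which is therefore a local diffeomorphism on an open dense set. By Lemma \ref{cyclic}, the vectors $Y_l$, $1\le l\le\min(N+1,d)$, are independent on an open dense subset of the domain of $u$. In particular $T_1=Y_1$ is nonzero there.

Assume inductively that $T_1,\dots,T_m$ are independent on an open dense set, where $m\le N$ and $m<d$. Suppose that $C\in W_m$ on an open subset. Then $W_m$ contains $Y_1$ and $Y_2$, and by Lemma \ref{alt}(a) it contains $Y_1,\dots,Y_{m+1}$. This is impossible, because $\dim W_m=m$. Hence $T_1,\dots,T_m,C$ are independent on an open dense set $O$.

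Now let $m<N$, and suppose that $T_{m+1}\in W_m$ on an open subset of $O$. Lemma \ref{alt}(b) gives $u_{t_{m+1}}=\sum c_iu_{t_i}$ with coefficients independent of $x$. The Wronskian then vanishes on that subset, contrary to Lemma \ref{wr}. Thus $T_1,\dots,T_{m+1}$ are independent on an open dense set. The induction yields both assertions.
\end{proof}

The next result shows that irreducibility is necessary, and that some restriction on the solution is necessary as well.

\begin{prop}\label{nec}
Let $\g=sl(2,\R)^k$.

{\rm(a)} If the matrices $X(u)$, $u\in I$, generate a proper subalgebra $\mathfrak a$, then the $T_i$, $i\ge1$, do not span $\g$ at any point where $u\in I$.

{\rm(b)} If a solution in $N$ variables is a function of $\gamma$ linear forms in $t$, then $\dim W_N\le\gamma+k$ everywhere.
\end{prop}

\begin{proof}
(a) Since $C\in\mathfrak a$, equation (\ref{char}) gives $D_x\overline T_i=(\ad X)\overline T_i$ for the classes $\overline T_i\in\g/\mathfrak a$. By (\ref{order}) these classes are constant, and so $[X(u),T_i]\in\mathfrak a$ for all $u\in I$. Hence every $T_i$ normalizes $\mathfrak a$. This proves the claim unless $\mathfrak a$ is an ideal. In that case the constants $\overline T_i$ commute, by (\ref{zc}), and they cannot span the semisimple algebra $\g/\mathfrak a$.

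(b) The constant vector fields which annihilate $u$ form a space of codimension at most $\gamma$. They annihilate all the $T_i$, so by (\ref{zc}) their images under $\Omega$ commute. An abelian subalgebra of $sl(2,\R)^k$ has dimension at most $k$.
\end{proof}

Explicit dependence on the independent variables, which is permitted in \cite{R2}, can be handled by using later flows.

\begin{prop}\label{explicit}
Allow $F_i$ and $T_i$ to depend on the independent variables, adding $\partial/\partial t_i$ to $D_i$, and let $X=X(t_1,\dots,t_s,u)$ and $C=\partial X/\partial u$. Assume that on no open set is there a smooth field $Z(t_1,\dots,t_s)$ of proper subspaces of $\g$, independent of $u$, which contains $C$ and is invariant under $\partial_x-\ad X$.

Let $u$ be a solution in $s+d$ variables such that the Wronskian of $u_{t_{s+1}},\dots,u_{t_{s+d}}$ with respect to $x$ is nonzero on a dense set. Then $T_{s+1},\dots,T_{s+d}$ is a basis of $\g$ on an open dense set.
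\end{prop}

\begin{proof}
Repeat the proof of Lemma \ref{cyclic} with the list $C,\nabla C,\dots,\nabla^{d-1}C$. The first linear dependence would produce an invariant proper field $Z$ containing $C$. The order argument shows that $Z$ depends only on $t_1,\dots,t_s$, which is excluded. So the list is independent for an open dense set of values of $t_1,\dots,t_s,u_0,\dots,u_{d-1}$. These functions are local coordinates wherever the Wronskian is nonzero.

Equation (\ref{char}) holds for $i>s$. The induction in Theorem \ref{rank} now applies to $\spn(T_{s+1},\dots,T_{s+m})$, $0\le m<d$. If this space contained $C$ on an open set, it would contain the $m+1$ independent vectors $C,\dots,\nabla^mC$. The second step of the induction is unchanged.
\end{proof}

\section{Correspondence results}

Consider two hierarchies with values in the same algebra $\g$, and mark the objects belonging to the second with a hat. An \emph{exact correspondence} between solutions $u$ and $\wh u$ in $N$ variables is a diffeomorphism $\Upsilon$ between open subsets of their domains such that
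\[
\Upsilon^*\wh\Omega=\Omega\,.
\]
For $\g=sl(2,\R)$ this is (\ref{old}) with $\mu=0$. An exact correspondence satisfies $\wh W_N\circ\Upsilon=W_N$. In particular, a point where the $T_i$ fail to span $\g$ cannot be sent to a regular point.

\begin{thm}\label{main}
Let $\{u^{[N]}\}$ and $\{\wh u^{[N]}\}$ be solutions of two $\g$--valued hierarchies, and let $p$ and $q$ be regular points of $u^{[d]}$ and $\wh u^{[d]}$. For each $N\ge d$ there is a unique germ of exact correspondence $\Upsilon^{[N]}$ from $u^{[N]}$ to $\wh u^{[N]}$ which sends $(p,0)$ to $(q,0)$ and satisfies $\wh t_i=t_i$ for $i>d$. The restriction of $\Upsilon^{[N+1]}$ to $t_{N+1}=0$ is $\Upsilon^{[N]}$.

If both hierarchies are irreducible and $u^{[d]}$, $\wh u^{[d]}$ are nondegenerate, these conclusions hold for all $p$ and $q$ in open dense subsets of $V^{[d]}$ and $\wh V^{[d]}$.
\end{thm}

\begin{proof}
Let $G$ be a connected matrix group with Lie algebra $\g$. Since $d\Omega=\Omega\wedge\Omega$, the Frobenius theorem gives a unique germ of a map $g$ into $G$ with $dg=\Omega g$ and $g(p,0)=1$. Define $\wh g$ in the same way at $(q,0)$. At the base point $\partial g/\partial t_i=T_i$, so regularity implies that
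\[
\Phi=(g,t_{d+1},\dots,t_N):\R^N\to G\times\R^{N-d}
\]
is a local diffeomorphism there. The same holds for $\wh\Phi$. Put $\Upsilon^{[N]}=\wh\Phi^{-1}\circ\Phi$. Then $\wh g\circ\Upsilon^{[N]}=g$, and therefore $\Upsilon^{[N]*}\wh\Omega=dg\,g^{-1}=\Omega$.

Conversely, if $\Upsilon$ has the stated properties, then $\wh g\circ\Upsilon$ solves the same initial value problem as $g$. Thus $\wh\Phi\circ\Upsilon=\Phi$. This proves uniqueness, and compatibility follows from uniqueness. The last assertion is Theorem \ref{rank}.
\end{proof}

Only solutions in $d$ variables are needed for $N=d$. The same proof applies in the setting of Proposition \ref{explicit}: the variables $t_{s+1},\dots,t_{s+d}$ take the place of the first $d$, and the others are merely translated.

\begin{cor}\label{pss}
Let two hierarchies of pseudo-spherical type each have $k$ systems of associated one--forms satisfying the conditions of Proposition \ref{goursat}. Take a solution of each which is nondegenerate in the first $3k$ variables. For any two base points in open dense subsets of $V^{[3k]}$ and $\wh V^{[3k]}$, there are compatible local diffeomorphisms $\Upsilon^{[N]}$, $N\ge3k$, such that
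\[
\Upsilon^{[N]*}\,\wh\Theta^{(j)}_\alpha=\Theta^{(j)}_\alpha\,,\qquad \alpha=1,2,3\,,\quad j=1,\dots,k\,.
\]
\end{cor}

For $k=1$, this removes the rotation from (\ref{old}) as soon as one higher time is present. By Example \ref{ex1}, the corollary relates, for instance, KdV solutions at any $k$ distinct values $z_j$ to mKdV solutions at any $k$ distinct positive values $\eta_j$.

In \cite{KT,R2}, the solution $\wh u$ can also be constructed from $u$, by solving a system for the components of $\Upsilon$ and the function $\mu$. For exact correspondences there is a system with just one unknown function.

\begin{cor}\label{back}
Let $u$ be a solution in $d$ variables, all of whose points are regular, so that $\Omega$ identifies each tangent space with $\g$. For a function $w(t_1,\dots,t_d)$, define vector fields
\[
\xi_1=\Omega^{-1}\wh X(w)\,,\qquad \xi_i=\Omega^{-1}\wh T_i(w,\xi_1w,\xi_1^2w,\dots)\,,\quad 2\le i\le d\,.
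\]
Suppose that they are linearly independent and that
\begin{equation}\label{sys}
\xi_iw=\wh F_i(w,\xi_1w,\xi_1^2w,\dots)\,,\qquad 2\le i\le d\,.
\end{equation}
Then there are local coordinates $\wh t$ with $\xi_i=\partial/\partial\wh t_i$. In these coordinates $w$ solves the second hierarchy, and $t\mapsto\wh t$ is an exact correspondence. Every exact correspondence from $u$ arises locally in this way. In particular, such a function $w$ exists near every point, provided that some solution of the second hierarchy has a regular point.
\end{cor}

\begin{proof}
Flatness of $\Omega$ gives
\[
\Omega([\xi_i,\xi_j])=\xi_i\wh T_j-\xi_j\wh T_i-[\wh T_i,\wh T_j]\,.
\]
On functions of $w,\xi_1w,\dots$, the field $\xi_1$ acts as $D_x$. By (\ref{sys}), $\xi_j\wh X=\wh D_j\wh X$. Hence (\ref{zc}) implies $[\xi_1,\xi_j]=0$. It follows that $\xi_j\xi_1^rw=D_x^r\wh F_j$, so $\xi_j$ acts as $\wh D_j$. A second use of (\ref{zc}) gives $[\xi_i,\xi_j]=0$. The dual coframe is thus closed, and its primitives are the required coordinates. For the converse, take $w=\wh u\circ\Upsilon$. The existence claim follows from Theorem \ref{main}.
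\end{proof}

With fewer than $d$ variables the situation changes completely.

\begin{thm}\label{rigid}
Let $N<d$. Fix two $\g$--valued hierarchies, a solution $u$ of the first in $N$ variables, and a point $p$ of its domain.

{\rm(a)} Consider germs of pairs $(\wh u,\Upsilon)$ such that $\wh u$ solves the second hierarchy, $\Upsilon$ is an exact correspondence from $u$ to $\wh u$ defined near $p$, and $\Upsilon(p)$ is transversal. Up to translations of $\wh t$, there are at most countably many such germs. If $\wh X$ is an affine function of $\wh u$, there is at most one.

{\rm(b)} If the second hierarchy is irreducible and $\wh u$ is nondegenerate, the points to which $p$ can be sent by an exact correspondence form a nowhere dense subset of the domain of $\wh u$.

{\rm(c)} Suppose that the two hierarchies coincide, that $X$ is affine, and that the transversal points of $\wh u$ are dense. Then every exact correspondence $\Upsilon$ with connected domain is a translation, and $\wh u\circ\Upsilon=u$.
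\end{thm}

\begin{proof}
(a) If such a pair exists, $\Omega$ is injective on tangent spaces near $p$, and $W_N$ is a smooth bundle there. Put $w=\wh u\circ\Upsilon$. Since $W_N=\wh W_N\circ\Upsilon$, one has $\wh X(w)\in W_N$ near $p$. Moreover, $w(p)$ belongs to the set
\[
S=\{\sigma:\ \wh X(\sigma)\in W_N(p),\ \wh X'(\sigma)\notin W_N(p)\}\,,
\]
which depends only on $u$, $p$ and the two hierarchies.

Given $\sigma\in S$, choose a smooth field $\ell$ of linear forms on $\g$ which annihilates $W_N$ and satisfies $\ell_p(\wh X'(\sigma))\ne0$. Then $\sigma$ is a simple zero of $\ell_p\circ\wh X$. Hence $S$ is discrete, and so countable. If $\wh X$ is affine, $S$ has at most one element. By the implicit function theorem, the equation $\ell(\wh X(w))=0$ determines the germ of $w$ from the value $w(p)=\sigma$.

Let $\xi_i=\Upsilon_*^{-1}\partial/\partial\wh t_i$. The equation $\Omega(\xi_1)=\wh X(w)$ determines $\xi_1$, and with it all the functions $\wh u_r\circ\Upsilon=\xi_1^rw$. The equations $\Omega(\xi_i)=\wh T_i(w,\xi_1w,\dots)$ then determine the remaining $\xi_i$. Thus $d\Upsilon$ is determined, $\Upsilon$ is unique up to a translation, and $\wh u=w\circ\Upsilon^{-1}$.

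(b) A possible image of $p$ is either not transversal or lies in $\wh u^{-1}(S)$. The points of the first kind are nowhere dense by Theorem \ref{rank}. So are those of the second kind, because $S$ is discrete and $\partial\wh u/\partial\wh x\ne0$ on an open dense set.

(c) Let $p'$ be a point such that $\Upsilon(p')$ is transversal. Since $C$ is constant and $W_N(p')=\wh W_N(\Upsilon(p'))$, the point $p'$ is transversal for $u$. The pair formed by $u$ and the identity map is therefore one of the pairs considered in (a). By uniqueness, $\Upsilon$ is a translation near $p'$, and $\wh u\circ\Upsilon=u$ there. Such points are dense, so $d\Upsilon$ is the identity and $\wh u\circ\Upsilon=u$ on the whole domain.
\end{proof}

\begin{remark}
For irreducible hierarchies and nondegenerate solutions, the number of spectral values that can be matched exactly at generic points with $N$ variables is thus $\lfloor N/3\rfloor$. The theorem of \cite{R2} also covers $N=2$, and it relates reducible hierarchies to irreducible ones. Theorem \ref{rigid} and Proposition \ref{nec}(a) show that in those situations the rotation cannot in general be dropped. All these results are local.
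\end{remark}

For a general hierarchy, Theorem \ref{rank} asks the solution to depend on $3k$ variables, whereas Proposition \ref{nec}(b) shows only that $2k$ are necessary. The final example closes this gap for the KdV hierarchy, and it also allows complex and repeated spectral values.

\paragraph{Example: The exceptional solutions of the KdV hierarchy.}

Primes now denote $x$--derivatives. Define differential polynomials by $B_0=1$ and
\[
4B_{i+1}'=B_i'''+4uB_i'+2u'B_i\,,
\]
with no constant term in $B_i$ for $i\ge1$. Set $F_i=2B_i'$, so that $F_1=u'$ and $F_2=(u'''+6uu')/4$. For a polynomial $b$ in $z$ with coefficients depending on $x$, put
\[
M(b)=\begin{pmatrix}-b'/2&b\\ (z-u)b-b''/2&b'/2\end{pmatrix},\qquad
Eb=\frac12\big(b'''+4(u-z)b'+2u'b\big)\,.
\]
Finally, let
\[
b_i=\sum_{l=0}^{i-1}B_l\,z^{i-1-l}\,,\qquad T_i=M(b_i)\,.
\]
It is classical that these matrices satisfy (\ref{zc}) for every $z$ \cite{CP,GH}. Up to a constant conjugation and a rescaling of the times, they give the one--forms used in \cite{R2}, with $z=\lambda^2/4$. Direct computation gives
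\[
X=M(1)\,,\qquad C=\begin{pmatrix}0&0\\-1&0\end{pmatrix},\qquad \nabla M(b)=(Eb)\,C\,,\qquad Eb_i=F_i\,.
\]
The following familiar fact will be needed.

\begin{itemize}
\item[$(*)$] If $\deg b<m$ and $Eb$ is independent of $z$ on an interval, then $b=\sum_{i\le m}c_ib_i$ with constants $c_i$, and $Eb=\sum_{i\le m}c_iF_i$.
\end{itemize}
Indeed, the vanishing of the coefficient of $z^m$ in $Eb$ says that the coefficient of $z^{m-1}$ in $b$ is a constant $c_m$. One subtracts $c_mb_m$ and continues by induction.

Let $P(z)$ be a monic real polynomial of degree $k\ge1$, and regard the $T_i$ as elements of the $3k$--dimensional algebra $\g_P=sl(2,\R[z]/(P))$. If $P$ has distinct real roots, evaluation at the roots identifies $\g_P$ with $sl(2,\R)^k$. At a repeated root, an exact correspondence also matches $z$--derivatives of the associated one--forms.

A function $u(x)$ is \emph{algebro-geometric of genus at most $\gamma$} on an interval if $F_{\gamma+1}=\sum_{i\le\gamma}c_iF_i$ there for some constants $c_i$; see \cite{GH}.

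\begin{thm}\label{kdv}
Let $u(x)$ be a smooth function on an interval $J$.

{\rm(a)} Suppose that on no subinterval is $u$ algebro-geometric of genus less than $2k$. Then, on an open dense subset of $J$, the matrices $T_1,\dots,T_{3k}$ form a basis of $\g_P$, and $C\notin W_m$ for every $m<3k$.

{\rm(b)} Suppose that $u$ is algebro-geometric of genus at most $\gamma<2k$ on $J$. Then, at each point, all the $T_i$ together span a subspace of dimension at most $\gamma+k<3k$.
\end{thm}

\begin{proof}
(a) The hypothesis says that $F_1,\dots,F_{2k}$ are linearly independent over $\R$ on every subinterval.

One first shows that no proper $\nabla$--invariant subbundle $Z$ over a subinterval contains $C$. Let $\langle Y,\widetilde Y\rangle$ be the coefficient of $z^{k-1}$ in the remainder of ${\rm tr}(Y\widetilde Y)$ modulo $P$. This is a nondegenerate invariant form on $\g_P$. If $Z$ existed, its orthogonal complement would be a nonzero invariant subbundle. It would therefore have a section $Y\ne0$ with $\nabla Y=0$.

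Let $b$ be the upper right entry of $Y$, represented with $\deg b<k$. The first row of $\nabla Y=0$ gives $Y\equiv M(b)$ modulo $P$. Hence $b\ne0$, and $Eb\equiv0$ modulo $P$. Since ${\rm tr}(YC)=-b$, the condition $\langle Y,C\rangle=0$ means that $\deg b\le k-2$. Thus $\deg Eb<k$, and so $Eb=0$. By $(*)$ there is a nontrivial relation among $F_1,\dots,F_{k-1}$, a contradiction.

Next, $T_1\ne0$ in $\g_P$. Assume that $T_1,\dots,T_m$ are independent on an open dense set, with $m<3k$. By Lemma \ref{alt}(a) and the claim just proven, $C\notin W_m$ on an open dense set. Suppose that $T_{m+1}\in W_m$ on an interval inside it. Lemma \ref{alt}(b) gives constants $c_i$ such that the polynomial
\[
b=b_{m+1}-\sum_{i\le m}c_ib_i
\]
is divisible by $P$ and satisfies $Eb=0$. It is monic of degree $m$, so $m\ge k$. The quotient $b/P$ is monic of degree $m-k$, and $E(b/P)=0$. By $(*)$, $F_{m-k+1}$ is a constant combination of the preceding $F_i$. This is impossible, since $m-k+1\le2k$. The induction proves (a).

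(b) The polynomial $b=b_{\gamma+1}-\sum_{i\le\gamma}c_ib_i$ is monic of degree $\gamma$, and $Eb=0$. By $(*)$, each $z^rb$ equals $b_{\gamma+r+1}$ plus a constant combination of earlier $b_i$. Hence every $T_i$ is a combination of $T_1,\dots,T_\gamma$ and the matrices $z^rM(b)$, $r\ge0$. Modulo $P$, the latter span at most $k$ dimensions.
\end{proof}

Consider two KdV solutions which satisfy the hypothesis of (a) along every line parallel to the $x$--axis. With $3k$ variables they correspond exactly modulo $P$, near any two points of open dense sets, by Theorem \ref{main}. With fewer variables they do so only through a translation, by Theorem \ref{rigid}(c). A solution as in (b) cannot be matched along $J$ with any regular point, however many variables are used.

For $k=1$ the criterion can be checked directly. From (\ref{theta}) one finds, for every $z$,
\[
\Theta_1\wedge\Theta_2\wedge\Theta_3=\frac14\,(u_xu_{xt_2}-u_{xx}u_{t_2})\,dt_1\wedge dt_2\wedge dt_3\,,
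\]
so the exceptional solutions are the travelling waves.

Both cases of Theorem \ref{kdv} occur for every $k$. The only monomial of degree $i$ in $B_i$ is a nonzero multiple of $u^i$, and no monomial has higher degree. For $u=\cos x$, therefore, $F_i$ is a trigonometric polynomial of exact degree $i$, and (a) applies for every $P$. Smooth periodic initial data evolve globally under all the flows \cite{MT}, so this function extends to a solution of the whole hierarchy.

Now take the $\gamma$--soliton datum $u=\gamma(\gamma+1)\,{\rm sech}^2x$. Each $B_i$ is a polynomial of degree at most $i$ in ${\rm sech}^2x$. Its coefficient $\kappa_i$ in degree $i$ satisfies
\[
\kappa_{i+1}=\frac{(2i+1)\big(\gamma(\gamma+1)-i(i+1)\big)}{2(i+1)}\,\kappa_i\,,\qquad \kappa_0=1\,.
\]
Thus $F_1,\dots,F_\gamma$ are independent on every interval, while $F_{\gamma+1}$ depends on them. Consequently, near generic points of the initial lines, this soliton solution corresponds exactly to the solution issuing from $\cos x$, at $k$ prescribed spectral values, if and only if $\gamma\ge2k$.

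\end{document}
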